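\documentclass{amsart}

\usepackage{amsmath, amsthm, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Kcal}{\mathcal{K}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\defi}[1]{\textit{#1}}

\title[A disproof of Wilker's conjecture]{Packing congruent cylinders
  more densely than their bases: a disproof of Wilker's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass{52C17, 52C15}

\keywords{Cylinder packings, coin packings, Wilker's conjecture,
  packings of congruent convex bodies}

\begin{document}

\begin{abstract}
  Wilker conjectured in 1987 that congruent right circular cylinders,
  whatever their height, cannot be packed in~$\R^3$ with density
  greater than~$\pi/\sqrt{12} = 0.90689\ldots$, the packing density of
  the circle. We disprove this conjecture: it fails whenever the
  diameter is at least~$1400$ times the height, and short enough
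  cylinders can be packed with density greater than~$0.9073$. More
  generally, we prove that every short enough right cylinder over a
  centrally symmetric, strictly convex disc can be packed more densely
  than the disc itself. The same holds for cylinders over the
  three-dimensional ball. The constructions are explicit and can be
  checked by hand.
\end{abstract}

\maketitle

\section{Introduction}

What is the densest way to pack equal coins in space?

For a convex body~$\Kcal \subseteq \R^n$, let~$\delta(\Kcal)$ be its
\defi{packing density}, the supremum of the densities of all
arrangements of congruent copies of~$\Kcal$ whose interiors do not
meet. Write~$B^n$ for the unit ball, so that a coin is a
cylinder~$B^2 \times [0,h]$. Piling the coins into columns and
arranging the columns hexagonally gives
density~$\delta(B^2) = \pi/\sqrt{12}$. No packing of parallel coins
does better, as one sees by cutting it with planes parallel to their
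faces. Wilker~\cite{Wilker} conjectured that nothing is gained by
allowing rotations, that is, that
\[
\delta(B^2 \times [0,h]) = \frac{\pi}{\sqrt{12}}
\quad\text{for every~$h > 0$.}
\]
We show that this is false. Before stating our results, let us recall
what was known.

There are very few bounded convex bodies in~$\R^3$ that do not tile
space and whose packing density has been determined. They are
essentially the ball, by Hales' proof~\cite{Hales} of the Kepler
conjecture, and bodies lying between a ball and its circumscribed
rhombic dodecahedron. We refer to the survey by Bezdek and
Kuperberg~\cite{BezdekKSurvey}, which records the conjecture above as
open for every value of~$h$.

The evidence for the conjecture comes from long cylinders. Bezdek and
Kuperberg~\cite{BezdekK90} proved that circular cylinders of infinite
length have packing density~$\pi/\sqrt{12}$. Fejes T\'oth and
Kuperberg~\cite{FejesTothK} gave nontrivial upper bounds for long
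finite cylinders, and W.~Kusner~\cite{KusnerW} proved that
\[
\delta(B^2 \times [0,h]) \leq \frac{\pi}{\sqrt{12}} + \frac{10}{h}.
\]
Short cylinders come up in the study of packings of curved tubes and
thick knots (cf.~R.~Kusner~\cite{KusnerR}).

A general method for upper bounds is due to de Oliveira Filho and
Vallentin~\cite{OliveiraV}, who extended the linear programming bound
of Cohn and Elkies~\cite{CohnE} to congruent copies of an arbitrary
convex body, with packings in~$\R^3$ as their eventual aim. A proof
that the Cohn-Elkies bound is sharp for the circle was recently
announced~\cite{OpenAI}, and one might hope to turn it into a sharp
bound for the cylinder. Our results show that for short cylinders no
method can give the bound~$\pi/\sqrt{12}$.

The work closest to ours is another paper by Bezdek and
Kuperberg~\cite{BezdekK91}, who found an elliptical cylinder with
packing density greater than~$0.99$. So it was known that a cylinder
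may pack better than its base. If the base is an elongated ellipse,
however, then one can gain by placing further cylinders in the tunnels
between the columns of a parallel packing. A circular cylinder never
fits into these tunnels, and we use a different mechanism.

\subsection{The main theorem}

A \defi{convex disc} is a convex body in the plane. It is
\defi{strictly convex} if its boundary contains no line segment.

\begin{theorem}
\label{thm:main}
Let~$\Kcal$ be a centrally symmetric, strictly convex disc. Then there
is~$h_0 > 0$ such that
\[
\delta(\Kcal \times [0,h]) > \delta(\Kcal)
\quad\text{for all~$0 < h \leq h_0$.}
\]
\end{theorem}

For the circle we obtain explicit constants.

\begin{theorem}
\label{thm:coins}
For~$0 < h \leq 1/10$ we have
\[
\delta(B^2 \times [0,h]) \geq \frac{\pi}{3.4624 + 1.17h}.
\]
This is greater than~$\pi/\sqrt{12}$ if~$h \leq 1/700$, and greater
than~$0.9073$ if~$h \leq 10^{-4}$.
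\end{theorem}

The analogue of Wilker's conjecture fails one dimension higher as
well. Recall that~$\delta(B^3) = \pi/\sqrt{18}$ by Hales' theorem.

\begin{theorem}
\label{thm:ball}
For all small enough~$h > 0$ we have
$\delta(B^3 \times [0,h]) > \pi/\sqrt{18}$.
\end{theorem}

Our packings of coins are easy to describe. The coins stand on their
rims, like wheels, and are lined up rim to rim in rows. Parallel rows,
placed face to face, form a layer. The layers are stacked, each at a
right angle to the one below it, and every row is lowered until it
rests on the previous layer. Since the rows are thin and move
independently, each layer sinks into the grooves of the one below.

With the simplest choice of positions, the density of this arrangement
tends to exactly~$\pi/\sqrt{12}$ as~$h \to 0$. But we are still free
to slide each row along its own direction, and suitable shifts make
the stack strictly lower.

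We prove Theorem~\ref{thm:main} in~\S\ref{sec:proof},
Theorem~\ref{thm:coins} in~\S\ref{sec:coins}, and
Theorem~\ref{thm:ball} in~\S\ref{sec:ball}. We do not claim that our
packings are optimal, and whether Wilker's equality holds for long
cylinders remains open.

\section{Proving the main theorem}
\label{sec:proof}

Throughout this section~$\Kcal$ is a strictly convex disc
with~$\Kcal = -\Kcal$.

\subsection{The base and its planar packings}
\label{sec:base}

We use one classical result, due to L.~Fejes
T\'oth~\cite{FejesToth}: the packing density of a centrally symmetric
convex disc is attained by a lattice packing of translates of the
disc.

Let~$L$ be the lattice of such a packing of~$\Kcal$. Some two discs
touch, since otherwise we could shrink~$L$. So there is a boundary
point~$e$ of~$\Kcal$ with~$2e \in L$. The vector~$2e$ is primitive
in~$L$, because the interior of~$2\Kcal$ contains no nonzero lattice
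vector.

Let~$n$ be a unit vector parallel to a supporting line of~$\Kcal$
at~$e$, and give the point~$ve + zn$ the coordinates~$(v,z)$. Then
\[
\Kcal = \{\, (v,z) : -1 \leq v \leq 1,\ -s(-v) \leq z \leq s(v)\,\}
\]
for a continuous, strictly concave function~$s\colon [-1,1] \to \R$.
By strict convexity the lines~$v = \pm 1$ meet~$\Kcal$ only
in~$\pm e$, so~$s(-1) = s(1) = 0$. We extend~$s$ to a continuous,
nonnegative function of period~$2$ on~$\R$. Let~$A$ be the area
of~$\Kcal$ measured in these coordinates.

For~$t \in [-2,2]$, let~$f(t) = 2s(t/2)$. The graph of~$f$ is the
upper boundary of~$2\Kcal$, and by concavity
\begin{equation}
\label{eq:concave}
s(v_1) + s(v_2) \leq f(v_1 + v_2)
\quad\text{for all~$v_1$, $v_2 \in [-1,1]$,}
\end{equation}
with equality only if~$v_1 = v_2$.

The function~$f(t) - f(t-2)$ is positive at~$0$ and negative at~$2$.
So there are~$t_+ \in (0,2)$ and~$t_- = t_+ - 2$ such
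that~$f(t_+) = f(t_-)$. Call this common value~$P_0$. We claim that
\begin{equation}
\label{eq:planar}
\delta(\Kcal) \leq \frac{A}{2P_0}.
\end{equation}
Indeed, $L$ has a basis~$(2,0)$, $(t,z)$ with~$z > 0$
and~$t_- \leq t \leq t_+$. Since~$(t,z)$ is not in the interior
of~$2\Kcal$ and~$f$ is concave, we have~$z \geq f(t) \geq P_0$. The
density of the lattice packing is~$A/(2z)$, which
gives~\eqref{eq:planar}.

\subsection{Stacking crossed layers}
\label{sec:layers}

Regard the plane of~$\Kcal$ as a subspace of~$\R^3$.
Write~$e = \beta b + \lambda n$, where~$b$ is a unit vector orthogonal
to~$n$ and~$\beta > 0$. Let~$b'$ be a unit vector orthogonal to~$b$
and~$n$, and set~$e' = \beta b' + \lambda n$. We give the
point~$\xi e + \eta e' + zn$ the coordinates~$(\xi,\eta,z)$, measure
volumes in these coordinates, and call~$z$ the height. Let
\[
\omega = h/\beta.
\]
For the unit circle the coordinates are orthonormal, $\lambda = 0$,
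and~$\omega = h$.

Our packing consists of layers numbered~$i = 0$, $1$, \dots. When
describing layer~$i$ we write
\[
(u,v) = (\xi,\eta)\quad\text{if~$i$ is even},\qquad
(u,v) = (\eta,\xi)\quad\text{if~$i$ is odd}.
\]
In both cases the set of points such that
\begin{equation}
\label{eq:cylinder}
|u| \leq \omega/2\quad\text{and}\quad (v, z + \lambda u) \in \Kcal
\end{equation}
is congruent to~$\Kcal \times [0,h]$. For odd~$i$ this follows from
\[
ve + ue' + zn = ve + (z + \lambda u)n + u\beta b',
\]
and the reflection exchanging~$b$ and~$b'$ gives the even case.

A \defi{plan} is a sequence of functions~$\gamma_i\colon \R \to \R$.
Given a plan, a number~$x \in \omega\Z$, and a height~$\alpha$, we
define the \defi{row}~$(i,x)$ at height~$\alpha$ as the set of points
with~$|u - x| \leq \omega/2$ and
\begin{equation}
\label{eq:row}
-s(\gamma_i(x) - v) \leq z - \alpha + \lambda(u-x)
\leq s(v - \gamma_i(x)).
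\end{equation}
It is a union of nonoverlapping translates of~\eqref{eq:cylinder},
whose centers have~$u = x$, $v \in \gamma_i(x) + 2\Z$,
and~$z = \alpha$. \defi{Layer}~$i$ consists of the rows~$(i,x)$ for
all~$x \in \omega\Z$, each at its own height. These rows lie over
nonoverlapping strips, so they do not overlap one another.

The strips of rows~$(i,x)$ and~$(i+1,x')$ cross in a square of
side~$\omega$. Set
\[
\bar s(t) = \max\{\, s(t + \tau) : |\tau| \leq \omega/2\,\}
\]
and
\[
c_i(x,x') = \bar s(x' - \gamma_i(x)) + \bar s(\gamma_{i+1}(x') - x).
\]
By~\eqref{eq:row}, if the heights~$\alpha$ and~$\alpha'$ of these two
rows satisfy
\begin{equation}
\label{eq:clearance}
\alpha' - \alpha \geq c_i(x,x') + |\lambda|\omega,
\end{equation}
then on every vertical line through this square the second row lies
above the first.

So the height of a stack is governed by sums of the
numbers~$c_i(x_i,x_{i+1})$ along sequences~$x_0$, $x_1$, \dots, which
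we call \defi{chains}. It pays to regroup the terms of such a sum. For
a chain and~$i \geq 1$, let
\begin{equation}
\label{eq:S}
S_i = \bar s(x_i - \gamma_{i-1}(x_{i-1}))
    + \bar s(\gamma_{i+1}(x_{i+1}) - x_i).
\end{equation}
This is the first term of~$c_{i-1}(x_{i-1},x_i)$ plus the second term
of~$c_i(x_i,x_{i+1})$. Hence for~$m \geq 1$ we have
\begin{equation}
\label{eq:regroup}
\sum_{i=j}^{j+m-1} c_i(x_i,x_{i+1})
\leq 2\max s + \sum_{i=j+1}^{j+m-1} S_i.
\end{equation}

\begin{lemma}
\label{lem:stack}
Suppose there are a plan and numbers~$P$, $C > 0$ such that
\begin{equation}
\label{eq:chain-bound}
\sum_{i=j+1}^{j+m} S_i \leq mP + C
\quad\text{for every chain and all~$j$, $m \geq 0$.}
\end{equation}
Then
\[
\delta(\Kcal \times [0,h]) \geq \frac{A}{2(P + |\lambda|\omega)}.
\]
\end{lemma}

\begin{proof}
Place row~$(i,x)$ at height~$\alpha_i(x)$, where~$\alpha_0 = 0$ and
\[
\alpha_{i+1}(x') = |\lambda|\omega
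 + \sup_{x \in \omega\Z} \bigl(\alpha_i(x) + c_i(x,x')\bigr).
\]
Then~$\alpha_i(x) - i|\lambda|\omega$ is the supremum
of~$\sum_{j<i} c_j(x_j,x_{j+1})$ over all chains in~$\omega\Z$
with~$x_i = x$. From~\eqref{eq:regroup} and~\eqref{eq:chain-bound} we
get
\[
0 \leq \alpha_i(x) \leq i(P + |\lambda|\omega) + C + 2\max s.
\]

A vertical line that avoids the boundaries of all strips meets each
layer in exactly one segment, possibly a point.
Since~\eqref{eq:clearance} holds for all pairs of rows in consecutive
layers, each of these segments lies above the previous one, and hence
above all earlier ones. So any two layers intersect in a set of
measure zero, and our cylinders have pairwise disjoint interiors.

The first~$N$ layers lie in a horizontal slab of
height~$N(P + |\lambda|\omega) + C'$, where~$C'$ does not depend
on~$N$. The cylinders of a layer have volume~$A\omega$ each, and their
vertical projections are rectangles of area~$2\omega$ that tile the
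plane. Filling space with translates of the slab, we obtain a packing
of density
\[
\frac{NA/2}{N(P + |\lambda|\omega) + C'}.
\]
Now let~$N \to \infty$.
\end{proof}

\subsection{Choosing the shifts}
\label{sec:shifts}

Let~$m_i = it_+/2$, so that~$m_{i+1} - m_{i-1} = t_+$. Split~$[-1,1]$
into the intervals
\[
J_- = [-1, t_+ - 1]\qquad\text{and}\qquad J_+ = [t_+ - 1, 1].
\]
For either sign~$\sigma$, the interval~$J_\sigma$ consists of
those~$v$ for which both~$v$ and~$t_\sigma - v$ lie in~$[-1,1]$. It
has positive length and midpoint~$t_\sigma/2$.

We define the \defi{type} of~$x \in \R$ in layer~$i$ as
\[
\sigma_i(x) =
\begin{cases}
+&\text{if~$x - m_{i-1} \in J_+ + 2\Z$,}\\
-&\text{otherwise.}
\end{cases}
\]
Given a chain, we abbreviate~$\sigma_i(x_i)$ to~$\sigma_i$.

Consider for a moment the constant plan~$\gamma_i = m_i$, and ignore
the difference between~$s$ and~$\bar s$. Then
$S_i = s(v) + s(t_{\sigma_i} - v)$ for some~$v \in J_{\sigma_i}$, and
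so~$S_i \leq P_0$ by~\eqref{eq:concave}. In view
of~\eqref{eq:planar}, this plan already matches the parallel packing
as~$h \to 0$. The next lemma allows us to perturb it.

\begin{lemma}
\label{lem:local}
There is~$r > 0$ with~$|t_\pm| + 2r < 2$ such that, for either
sign~$\sigma$, all~$v \in J_\sigma$, and all~$a$, $a' \in [-r,r]$,
\[
s(v - a) + s(t_\sigma + a' - v) \leq f(t_\sigma + a' - a).
\]
\end{lemma}

\begin{proof}
If~$v$ has distance at least~$r$ from both endpoints of~$J_\sigma$,
then~$v - a$ and~$v - a'$ lie in~$J_\sigma$. So both arguments of~$s$
lie in~$[-1,1]$, and~\eqref{eq:concave} applies.

Otherwise~$v$ is within distance~$r$ of an endpoint~$v_0$.
As~$r \to 0$, the left-hand side then tends uniformly
to~$s(v_0) + s(t_\sigma - v_0)$ and the right-hand side
to~$f(t_\sigma)$. The first limit is strictly smaller than the second,
because~$v_0 \neq t_\sigma/2$. So any small enough~$r$ will do.
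\end{proof}

We combine two perturbations. The first shifts whole layers back and
forth. By the strict concavity of~$f$, this shortens the chains
with~$\sigma_{i+1} = \sigma_{i-1}$ for all~$i$, though it may lengthen
the others. The second shifts each row by an amount that depends on
its type. Its first-order effect cancels along every chain, and its
second-order effect shortens exactly those other chains.

\begin{lemma}
\label{lem:plan}
For every~$C > 0$ there are a plan and a number~$P$ with~$0 < P < P_0$
such that~\eqref{eq:chain-bound} holds for all small enough~$\omega$.
\end{lemma}

\begin{proof}
Let~$p_\sigma$ be the slope of a line supporting the graph of~$f$
at~$t_\sigma$, and let
\[
\psi_\sigma(\tau) = P_0 + p_\sigma \tau - f(t_\sigma + \tau)
\quad\text{for~$|\tau| \leq 2r$,}
\]
with~$r$ as in Lemma~\ref{lem:local}. Since~$f$ is strictly concave,
the number~$\Delta = p_- - p_+$ is positive, and the continuous
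function~$\psi_\sigma$ is positive except at~$0$.

For parameters~$\theta$, $k > 0$ to be chosen below, consider the plan
\[
\gamma_i(x) = m_i + \theta p_{\sigma_i(x)} + k_i,
\quad\text{where~$k_i = (-1)^{\lfloor i/2\rfloor} k$.}
\]
Note that~$k_{i+1} - k_{i-1} = \pm 2k$ for every~$i$. We
require~$\theta$ and~$k$ to be so small
that~$|\gamma_i - m_i| \leq r$.

Given a chain, write~$q_i = p_{\sigma_i}$ and
\[
\tau_i = \theta(q_{i+1} - q_{i-1}) + k_{i+1} - k_{i-1}.
\]
Let~$v \in J_{\sigma_i}$ be congruent to~$x_i - m_{i-1}$ modulo~$2$.
Modulo~$2$, the two arguments in~\eqref{eq:S} are~$v - a$
and~$t_{\sigma_i} + a' - v$, where~$a = \theta q_{i-1} + k_{i-1}$
and~$a' = \theta q_{i+1} + k_{i+1}$. So Lemma~\ref{lem:local} gives
\[
S_i \leq P_0 + q_i\tau_i - \psi_{\sigma_i}(\tau_i)
 + 2\|\bar s - s\|_\infty.
\]

Now set
\[
T_i = \theta q_i q_{i+1} + q_i k_{i+1} + q_{i+1} k_i.
\]
Then~$q_i\tau_i = T_i - T_{i-1} - k_i(q_{i+1} - q_{i-1})$, and hence
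\begin{equation}
\label{eq:telescope}
S_i \leq P_0 + T_i - T_{i-1} - R_i + 2\|\bar s - s\|_\infty,
\end{equation}
where
\[
R_i = \psi_{\sigma_i}(\tau_i) + k_i(q_{i+1} - q_{i-1}).
\]

If~$\sigma_{i+1} = \sigma_{i-1}$, then
$R_i = \psi_{\sigma_i}(\pm 2k) > 0$. Otherwise
\[
R_i \geq \psi_{\sigma_i}(\pm\theta\Delta \pm 2k) - k\Delta
\]
for some choice of the signs. For fixed~$\theta$, the right-hand side
tends to the positive number~$\psi_{\sigma_i}(\pm\theta\Delta)$
as~$k \to 0$.

So by choosing first~$\theta$ and then~$k$ small enough, we can make
sure that~$|T_i| \leq C/2$ and~$R_i > 0$ for all chains and all~$i$.
Only finitely many values of~$R_i$ are possible, and they do not
depend on~$\omega$. Hence there is~$\varepsilon \in (0,P_0)$ such
that~$R_i \geq 2\varepsilon$ always.

Since~$s$ is uniformly continuous, we
have~$2\|\bar s - s\|_\infty \leq \varepsilon$ for small
enough~$\omega$. Summing~\eqref{eq:telescope} then
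gives~\eqref{eq:chain-bound} with~$P = P_0 - \varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take the plan and the number~$P$ given by Lemma~\ref{lem:plan}
for~$C = 1$. If~$h = \beta\omega$ is small enough,
then~\eqref{eq:chain-bound} holds and~$P + |\lambda|\omega < P_0$.
Lemma~\ref{lem:stack} and~\eqref{eq:planar} now give
\[
\delta(\Kcal \times [0,h]) \geq \frac{A}{2(P + |\lambda|\omega)}
 > \frac{A}{2P_0} \geq \delta(\Kcal).\qedhere
\]
\end{proof}

\section{Computations for circular cylinders}
\label{sec:coins}

In this section and the next, $\Kcal = B^2$. So~$A = \pi$,
$\lambda = 0$, $\omega = h$, and
\[
s(v) = \sqrt{1 - v^2}\quad\text{for~$|v| \leq 1$},\qquad
f(t) = \sqrt{4 - t^2}.
\]
We have~$t_\pm = \pm 1$, $P_0 = \sqrt{3}$, $m_i = i/2$,
$J_- = [-1,0]$, and~$J_+ = [0,1]$. We regard types as the
numbers~$\pm 1$, and we assume that~$0 < h \leq 1/10$.

\subsection{Specifying the plan}

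For explicit computations it is convenient to merge the two
perturbations of~\S\ref{sec:shifts} by letting the size of the shift
vary from layer to layer. We take
\[
\gamma_i(x) = \frac{i}{2} + \theta_i\sigma_i(x),
\quad\text{where}\quad
\theta_i =
\begin{cases}
0.112&\text{if~$i \equiv 0, 1 \pmod 4$,}\\
0.160&\text{if~$i \equiv 2, 3 \pmod 4$.}
\end{cases}
\]

Given a chain, set~$\rho_i = \sigma_i\sigma_{i+1}$ and
\[
D_i = 1 + \theta_{i+1}\rho_i - \theta_{i-1}\rho_{i-1}.
\]
One of~$\theta_{i-1}$ and~$\theta_{i+1}$ is~$0.112$ and the other
is~$0.160$, so~$D_i$ takes only four values. They are listed in the
following table, which also defines a weight~$W(D)$ for each of them.
\[
\begin{array}{c|c|c}
D&\text{$D_i = D$ exactly when}&W(D)\\
\hline
0.728&\rho_{i-1} = 1,\ \rho_i = -1&1.8628 + 0.40h\\
0.952&\rho_{i-1} = \rho_i
  = -\operatorname{sign}(\theta_{i+1} - \theta_{i-1})&1.7589 + 0.55h\\
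1.048&\rho_{i-1} = \rho_i
  = \operatorname{sign}(\theta_{i+1} - \theta_{i-1})&1.7035 + 0.62h\\
1.272&\rho_{i-1} = -1,\ \rho_i = 1&1.5434 + 0.83h
\end{array}
\]

\begin{lemma}
\label{lem:weights}
For every chain and every~$i \geq 1$ we have~$S_i \leq W(D_i)$.
\end{lemma}

\begin{proof}
By the definition of type, $x_i - m_{i-1} \equiv \sigma_i v \pmod 2$
for some~$v \in [0,1]$. The function~$\bar s$ is even and has
period~$2$, so multiplying both arguments in~\eqref{eq:S}
by~$\sigma_i$ gives
\[
S_i = \bar s(v - \theta_{i-1}\rho_{i-1})
    + \bar s(1 + \theta_{i+1}\rho_i - v).
\]
Thus~$S_i = s(v_1) + s(v_2)$ for some numbers~$v_1$, $v_2$ with
\[
v_1 + v_2 \geq D_i - h > 0\qquad\text{and}\qquad
-1 < v_1, v_2 \leq 1.16 + h/2.
\]

Suppose first that~$v_1$, $v_2 \leq 1$. Since~$f$ is concave and
decreasing on~$[0,2]$, inequality~\eqref{eq:concave} gives
\[
S_i \leq f(D_i - h) \leq f(D_i) + \frac{D_i}{f(D_i)}\, h.
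\]
By squaring one checks that
\[
\begin{aligned}
1.86 &< f(0.728) < 1.8628,&\qquad 1.75 &< f(0.952) < 1.7589,\\
1.70 &< f(1.048) < 1.7035,&\qquad 1.54 &< f(1.272) < 1.5434.
\end{aligned}
\]
The lower bounds show that~$D/f(D)$ is less than~$0.40$, $0.55$,
$0.62$, and~$0.83$ respectively. So~$S_i \leq W(D_i)$.

Suppose now that one of the two numbers, say~$v_1$, is greater
than~$1$. Then $s(v_1) = s(2 - v_1) \leq s(0.84 - h/2)$. Using
concavity and~$0.54 < s(0.84) < 0.5426$, we get
\[
S_i \leq 1 + s(0.84) + \frac{0.84}{s(0.84)}\cdot\frac{h}{2}
\leq 1.5426 + 0.78h.
\]
For~$h \leq 1/10$ this is less than each of the four weights.
\end{proof}

\subsection{Summing along a chain}

\begin{proof}[Proof of Theorem~\ref{thm:coins}]
Fix a chain and a set~$I$ of~$m$ consecutive positive integers. We
bound~$\sum_{i \in I} W(D_i)$ using two observations.

First, the values~$0.728$ and~$1.272$ occur when~$\rho$ changes sign
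downward and upward respectively, so their occurrences alternate. The
mean of their weights is
\[
1.7031 + 0.615h \leq W(1.048).
\]
So replacing both weights by~$W(1.048)$ lowers the sum by at
most~$W(0.728) - W(1.048)$, which is less than~$1/2$.

Second, if~$i$ is even, then~$\theta_{i+1} - \theta_{i-1}$
and~$\theta_{i+2} - \theta_i$ have opposite signs. The
equalities~$D_i = 0.952$ and~$D_{i+1} = 0.952$ would therefore require
opposite values of~$\rho_i$, and they cannot both hold. So
$D_i = 0.952$ for at most~$m/2 + 1$ indices~$i \in I$.

Since~$0 < W(0.952) - W(1.048) < 1/2$, these observations and
Lemma~\ref{lem:weights} give
\[
\sum_{i \in I} S_i \leq m\,\frac{W(0.952) + W(1.048)}{2} + 1.
\]
This is~\eqref{eq:chain-bound} with~$2P = 3.4624 + 1.17h$ and~$C = 1$,
and Lemma~\ref{lem:stack} gives the stated bound.

If~$h \leq 1/700$, then~$2P < 3.46408 < \sqrt{12}$.
If~$h \leq 10^{-4}$, then~$2P < 3.46252$ and so~$\pi/(2P) > 0.9073$.
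\end{proof}

The coins in these packings have only two axis directions, and both
occur in every large enough ball. So density~$\pi/\sqrt{12}$ can be
reached, and exceeded, without arbitrarily large regions of nearly
parallel cylinders. For short cylinders this also refutes a conjecture
stated at the end of W.~Kusner's paper~\cite{KusnerW}.

Theorem~\ref{thm:coins} gives polyhedral examples too. Let~$Q$ be a
regular $m$-gon with circumradius~$1$ and area~$a$,
where~$m \geq 150$, and let~$h \leq 10^{-4}$. Inscribing prisms in our
coins, and circles in the polygons of a planar packing, we see that
\[
\delta(Q \times [0,h]) \geq \frac{a}{3.46252}
 > \frac{a}{\sqrt{12}\cos^2(\pi/m)} \geq \delta(Q).
\]

\section{Cylinders over the three-dimensional ball}
\label{sec:ball}

We obtain our packings of~$\R^4$ by lifting stacks of coins. To keep
nonconsecutive layers apart after the lift, we first impose a minimum
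vertical distance between consecutive layers.

\begin{proof}[Proof of Theorem~\ref{thm:ball}]
Apply Lemma~\ref{lem:plan} to~$B^2$ with~$C = 0.04$, and let~$h$ be
small enough for~\eqref{eq:chain-bound} to hold. Increasing~$P$ if
necessary, we may assume that~$1.72 \leq P < \sqrt{3}$.
Set~$\alpha_0 = 0$ and
\[
\alpha_{i+1}(x') = \sup_{x \in h\Z}
\bigl(\alpha_i(x) + \max\{c_i(x,x'), 1.4\}\bigr).
\]

We claim that~$\alpha_i \leq (i+1)P$. Given a chain, give its $j$th
step the weight $\max\{c_j(x_j,x_{j+1}), 1.4\}$. Call the step
\defi{short} if its weight is~$1.4$ and \defi{long} otherwise. Take
the first~$i$ steps, append one short step, and split the result into
blocks, each consisting of~$m \geq 0$ long steps followed by a short
one. A block with~$m = 0$ has weight~$1.4 \leq P$.
By~\eqref{eq:regroup} and~\eqref{eq:chain-bound}, a block
with~$m \geq 1$ has weight at most
\[
2 + (m-1)P + 0.04 + 1.4 \leq (m+1)P.
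\]
Adding over the blocks proves the claim.

Now introduce a fourth orthonormal coordinate~$y$, and set
\[
z_i(x) = \frac{\sqrt{3}\,\alpha_i(x) - i}{\sqrt{2}}.
\]
With~$(u,v)$ as in~\S\ref{sec:layers}, let layer~$i$ consist of the
bodies
\[
|u - x| \leq h/2,\qquad
(v - \gamma_i(x) - 2l)^2 + (y - i - 2l')^2 + (z - z_i(x))^2 \leq 1,
\]
where~$x \in h\Z$ and~$l$, $l' \in \Z$. They are congruent
to~$B^3 \times [0,h]$, and bodies of the same layer do not overlap.

Fix a point~$(\xi,\eta)$ that is not on the boundary of any strip, and
let~$(i,x_i)$ be the row of layer~$i$ whose strip contains it. In the
$(y,z)$-plane over this point, layer~$i$ consists of discs of some
common radius~$r_i \leq 1$, centered at the
points~$(i + 2l', z_i(x_i))$. By the definition of~$c_i$ we
have~$r_i + r_{i+1} \leq c_i(x_i,x_{i+1})$, so the number
$d = \alpha_{i+1}(x_{i+1}) - \alpha_i(x_i)$ satisfies
\[
d \geq \max\{r_i + r_{i+1}, 1.4\}.
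\]

It follows that
\[
z_{i+1}(x_{i+1}) - z_i(x_i) = \frac{\sqrt{3}\,d - 1}{\sqrt{2}} > 1,
\]
so discs of nonconsecutive layers are disjoint. For discs of
layers~$i$ and~$i+1$, the squared distance between the centers is at
least
\[
1 + \frac{(\sqrt{3}\,d - 1)^2}{2}
 = d^2 + \frac{(d - \sqrt{3})^2}{2} \geq (r_i + r_{i+1})^2.
\]
So these do not overlap either, and we have a packing.

By the claim, the first~$N$ layers lie in a slab of
height~$N(\sqrt{3}P - 1)/\sqrt{2} + O(1)$. The bodies of a layer have
volume~$4\pi h/3$ each, and there is one of them over each box of a
tiling of $(\xi,\eta,y)$-space by boxes of volume~$4h$. Repeating the
slab and letting~$N \to \infty$, we obtain
\[
\delta(B^3 \times [0,h])
 \geq \frac{\pi}{3}\cdot\frac{\sqrt{2}}{\sqrt{3}P - 1}
 > \frac{\pi}{3}\cdot\frac{\sqrt{2}}{2}
 = \frac{\pi}{\sqrt{18}}.\qedhere
\]
\end{proof}

\end{document}
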